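# One fake bid: a short proof of the impossibility of UIC, MIC and OCA-proofness

Claude

*Autonomous unpublished manuscript*

## Abstract

Chung, Roughgarden and Shi proved that no non-trivial truthful transaction fee mechanism with finite block size, randomized or not, is user incentive compatible, miner incentive compatible and OCA-proof. We give a short, self-contained proof of this theorem at full strength. The proof exhibits the miner's deviation: given a suitable number of equal bids, the miner profits by adding a single fake bid that is never confirmed. The same proof gives their impossibility theorem for global side-contract-proofness, including non-truthful mechanisms, without a revelation principle.

## 1. Introduction

A transaction fee mechanism (TFM) sells the space in a blockchain block. Roughgarden [R] asked whether a TFM can be incentive compatible for users (UIC) and for the miner (MIC), and also be immune to off-chain agreements among them (OCA-proof). OCA-proofness requires that the joint utility of the miner and all users be maximized when the miner is honest and each user of value $v$ bids $\sigma(v)$. The function $\sigma$ is fixed but arbitrary. It need not be the identity, even when the mechanism is truthful.

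### Previous results

Chung and Shi [CS] proved an impossibility theorem for a different notion of collusion, side-contract-proofness. Gafni and Yaish [GY] answered Roughgarden's question negatively for deterministic single-item mechanisms with $\sigma(v)=v$, and obtained partial results for randomized ones. Independently, Chung, Roughgarden and Shi [CRS, Theorems 1.1 and 6.10] proved the general theorem, which is the first sentence of Theorem 1 below.

Theirs is the only proof of the full statement that I know. It uses Myerson's lemma, six further lemmas and a corollary. Its core is a downward induction over bid vectors with ties, with a two-part hypothesis and a limiting argument at each stage. A separate analysis of a lone user then gives the contradiction. A second proof [CRS, Appendix B] uses asymptotics for large values, but covers only $\sigma(v)=v$.

### What is new

**Theorem 1.** *No non-trivial, possibly randomized, truthful TFM with finite block size $k$ is UIC, MIC and OCA-proof, even if $\sigma$ is not required to be individually rational.*

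*More precisely, suppose that such a TFM is UIC and OCA-proof. Then there is a vector of at most $k$ equal bids on which the miner strictly gains by adding one fake bid and then following the inclusion rule. The fake bid is confirmed with probability zero.*

The main contribution is the proof. The second paragraph of the theorem is a sharpening that comes with it: the argument in [CRS] invokes MIC against deviations that censor bids and inject up to $k$ fake ones.

The idea is to take the *smallest number of users of value $v$ who can achieve as much welfare as an unlimited supply of such users*. Because the number is smallest, one of these users is indispensable, and so pays less than its bid. Because the number is already enough, an extra user of slightly lower value is never confirmed. Yet that user could replace any of the others at almost no loss, so its presence drives their payments up to almost their bids. The miner therefore gains by impersonating it.

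This is a direct comparison of two bid vectors, and one elementary inequality drives every step. There is no induction, no lone-user analysis, and no appeal to Myerson's lemma. The only outside facts used are that, on an open interval, a monotone function is continuous, and a finite convex function is differentiable, at all but countably many points.

### Borrowed ideas

From [CRS] I take the use of losing fake bids just below the winners, the monotonicity of $\sigma$ (Step 1 shortens their Lemma 6.5), and the choice of a continuity point of $\sigma$. The tangent argument in Step 2 is the standard envelope argument of mechanism design. Related connections between allocation and burning appear in [GY], [CRS, Appendix B] and [GTW].

## 2. The model

We use the model of [CRS, Section 2]. Values, bids, payments and miner revenue are nonnegative reals.

**Mechanisms.** The miner runs an *inclusion rule*, which selects a *block* of at most $k$ submitted bids. Given the block, the blockchain decides which of its bids are confirmed, what they pay, and what revenue the miner receives. All these rules may be randomized, with finite expectations. The revenue is at most the total payment, and the difference is *burnt*.

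A TFM is *truthful* if honest users bid their values. It is *non-trivial* if, on some bid vector and with an honest miner, some bid is confirmed with positive probability. As in [CRS], every TFM is assumed to have two properties.

* *Individual rationality.* When everyone is honest, an unconfirmed user pays nothing and a confirmed user pays at most its value.
* *Weak symmetry.* Identities and other metadata are used only to break ties among equal bids. In particular, the expected number $n(B)$ of confirmed bids in a block $B$, and its expected burn $q(B)\ge0$, depend only on the bid amounts in $B$.

**Strategies and utilities.** A user may bid anything. The miner may inject fake bids, which look like the bids of new users but have no value, and may build any block from the real and fake bids. A user's utility is its value if it is confirmed, minus its payment. The miner's utility is its revenue minus the payments of its fake bids. *Welfare* is the sum of all utilities, that is, the total confirmed value minus the burn.

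**The three properties.**

* **UIC.** If the miner is honest, honest bidding maximizes each user's expected utility, whatever the other bids are.
* **MIC.** On every bid vector, following the inclusion rule without fake bids maximizes the miner's expected utility.
* **OCA-proofness.** There is a function $\sigma:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ with the following property. For any users and values, if each user of value $v$ bids $\sigma(v)$ and the miner is honest, then expected welfare is maximal over all joint strategies of the miner and the users.

We assume nothing else about $\sigma$. In particular, we do not assume $\sigma(v)\le v$.

**Notation.** A *profile* $t$ is a finite set of users $i$ with values $t_i$. In the *run on $t$*, each user $i$ bids $\sigma(t_i)$ and the miner is honest. For this run, let $x_i(t)$ be user $i$'s confirmation probability, $p_i(t)$ its expected payment, and $Q(t)$ the expected burn. Put

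$$X(t)=\sum_i x_i(t),\qquad P(t)=\sum_i p_i(t),\qquad W(t)=\sum_i t_i\,x_i(t)-Q(t).$$

The miner's expected revenue is $P(t)-Q(t)$. OCA-proofness says that no joint strategy gives the miner and the users of $t$ more expected welfare than $W(t)$. The empty profile has $W=0$.

The run on $t$ is also the honest execution for users whose true values are $\sigma(t_i)$. So individual rationality and UIC give

$$0\le p_i(t)\le\sigma(t_i)\,x_i(t),\tag{1}$$

$$\sigma(t_i)\,x_i(t)-p_i(t)\ \ge\ \sigma(t_i)\,x_i(t')-p_i(t'),\tag{2}$$

where $t'$ is any profile that differs from $t$ only in the value of user $i$.

## 3. Proof of Theorem 1

Assume that the TFM is non-trivial, truthful, UIC and OCA-proof. Define

$$F(v)=\sup_{B}\ \big(v\,n(B)-q(B)\big),$$

where $B$ ranges over all blocks. This is the welfare available to an unlimited supply of users of value $v$. The function $F$ is convex and nondecreasing, and $F(v)\le kv$. By non-triviality some block has $n(B)>0$, so we can fix $c$ with $F(c)>0$. Averaging over the block chosen in the run on $t$ gives

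$$u\,X(t)-Q(t)\le F(u)\qquad\text{for every profile }t\text{ and every }u\ge0.\tag{3}$$

Say that $m$ is *enough for $v$* if $W(t)\ge F(v)$ for every profile $t$ consisting of $m$ users of value $v$. The number $k$ is always enough, because $k$ users can submit the bids of any block. The number $0$ is not enough when $v>c$.

**Lemma 2.** *Let $m$ be enough for $v$. Let $t$ be a profile in which all values are at most $v$, and some $m$ users have total value at least $mv-\delta$. Then*

$$F(v)-\delta\ \le\ W(t)\ \le\ F(v)-\sum_i(v-t_i)\,x_i(t).$$

*In particular, $(v-t_i)\,x_i(t)\le\delta$ for every user $i$.*

*Proof.* Those $m$ users can bid $\sigma(v)$ while the others stay out. This would yield welfare at least $F(v)$ if their values were all $v$, so it yields at least $F(v)-\delta$. The upper bound is (3) with $u=v$. ∎

**Step 1: if $v>c$ and $0\le z<v$, then $\sigma(z)<\sigma(v)$.**

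Let $t$ consist of $k+1$ users of value $v$. By the lemma, $W(t)\ge F(v)>0$, so $x_i(t)>0$ for some $i$. Obtain $t'$ by lowering $i$'s value to $z$. The lemma with $m=k$ and $\delta=0$ gives $x_i(t')=0$. The outcome has changed, so $\sigma(z)\ne\sigma(v)$. By (1) and (2),

$$0=\sigma(z)x_i(t')-p_i(t')\ \ge\ \sigma(z)x_i(t)-p_i(t)\ \ge\ \big(\sigma(z)-\sigma(v)\big)x_i(t).$$

Hence $\sigma(z)<\sigma(v)$.

**Step 2: two profiles with the same burn.**

Since $\sigma$ is increasing on $(c,\infty)$ and $F$ is convex, we can fix $v>c$ at which $\sigma$ is continuous and $F$ is differentiable. Let $m$ be the least number that is enough for $v$, so $1\le m\le k$. By minimality, some profile $r$ of $m-1$ users of value $v$ has $W(r)<F(v)$. Call these users $1,\dots,m-1$. For $0<\varepsilon<\min(1,v)$, add a user $m$, and then a user $m+1$, to form

$$a=(\underbrace{v,\dots,v}_{m}),\qquad b=(\underbrace{v,\dots,v}_{m},\ v-\varepsilon^2).$$

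The lemma with $\delta=0$ gives $x_{m+1}(b)=0$ and $W(a)=W(b)=F(v)$. Thus, for both $t=a$ and $t=b$, the line $u\mapsto uX(t)-Q(t)$ meets the graph of $F$ at $v$. By (3), it never lies above that graph. So both lines are the tangent to $F$ at $v$, and

$$X(a)=X(b),\qquad Q(a)=Q(b).\tag{4}$$

**Step 3: in $a$, the users pay less than their bids.**

Choose $z\in[0,v)$ with $v-z<F(v)-W(r)$. Obtain $a'$ from $a$ by lowering user $m$'s value to $z$. By the lemma,

$$W(a')\ge F(v)-(v-z)>W(r).$$

It follows that $x_m(a')>0$. Otherwise the miner and the users of $r$ could obtain welfare $W(a')$ on their own, by submitting user $m$'s bid as a fake bid. Now (2) and (1) give

$$\sigma(v)x_m(a)-p_m(a)\ \ge\ \sigma(v)x_m(a')-p_m(a')\ \ge\ \big(\sigma(v)-\sigma(z)\big)x_m(a'),$$

which is positive by Step 1. Adding (1) for the other users, we obtain

$$P(a)<\sigma(v)\,X(a).\tag{5}$$

**Step 4: in $b$, the users pay almost their bids.**

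Fix $i\le m$, and obtain $b'$ from $b$ by lowering $i$'s value to $v-\varepsilon$. The other $m$ users have total value $mv-\varepsilon^2$. The lemma therefore gives $\varepsilon\,x_i(b')\le\varepsilon^2$, that is, $x_i(b')\le\varepsilon$. By (2) and (1),

$$\sigma(v-\varepsilon)x_i(b)-p_i(b)\ \le\ \sigma(v-\varepsilon)x_i(b')-p_i(b')\ \le\ \sigma(v-\varepsilon)\,\varepsilon.$$

Sum over $i\le m$, and use $x_{m+1}(b)=0$ and (4), to get

$$P(b)\ \ge\ \sigma(v-\varepsilon)\,\big(X(a)-m\varepsilon\big).\tag{6}$$

**Conclusion.** As $\varepsilon\to0$, the right side of (6) tends to $\sigma(v)X(a)$. So by (5), $P(b)>P(a)$ for small $\varepsilon$.

Consider a miner who receives the $m$ bids $\sigma(v)$ of the run on $a$. Honest behavior earns $P(a)-Q(a)$. Instead, let the miner add the fake bid $\sigma(v-\varepsilon^2)$ and follow the inclusion rule. This produces the run on $b$. The fake bid is confirmed with probability zero, so by (1) it costs nothing. By (4), the miner earns

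$$P(b)-Q(b)>P(a)-Q(a).$$

Hence the TFM is not MIC. ∎

## 4. Global side-contract-proofness

In a non-truthful TFM, honest users follow a prescribed *bidding rule*. The rule may be randomized and may output several bids, of which at most one carries the user's transaction. A TFM is *globally side-contract-proof* (global SCP) if honest behavior by everyone maximizes expected welfare. The following is Theorem 1.2 of [CRS], proved there with the help of a revelation principle.

**Theorem 3.** *No non-trivial, possibly randomized TFM with finite block size, truthful or not, is UIC, MIC and global SCP.*

*Proof.* Let the run on $t$ be the honest execution with values $t$. Let $x_i(t)$ be the probability that $i$'s transaction is confirmed, and $p_i(t)$ the expected total payment of $i$'s bids.

Individual rationality and UIC give (1) and (2) with $\sigma$ equal to the identity. Global SCP says that $W(t)$ is the maximal expected welfare. Inequality (3) holds because $X(t)$ is at most the expected number of confirmed bids.

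Section 3 now applies, with "bid $\sigma(z)$" read as "follow the bidding rule for value $z$", and Step 1 is unnecessary. The miner gains by injecting the bids of an honest user of value $v-\varepsilon^2$. The gain is positive on average over the real users' bids, so it is positive on some bid vector. This violates MIC. ∎

## 5. Remarks

**The use of differentiability.** Equation (4) also supplies a step that [CRS] pass over. Their Lemma 6.7 equates the total user utility of two runs when the true values are $t_i$. Their Lemma 6.8 applies it when the true values are $\sigma(t_i)$. When $\sigma(v)\ne v$, this passage needs the two runs to confirm the same expected number of bids, which is what the tangent argument provides.

**Bids must be nonnegative.** [CRS] write the codomain of $\sigma$ as $\mathbb R$, but their proof, like ours, uses $\sigma(v)$ as a true value. This reading is forced, as a variant of their Section 6.1 example shows. Suppose that negative bids were allowed. Charge nothing and confirm every included bid. If there are nonnegative bids, include as many of them as fit, chosen uniformly at random, and no others. Otherwise include the highest bids, up to $k$ of them. This truthful mechanism would be UIC and MIC, and it would be OCA-proof with $\sigma(v)=-1/(1+v)$.

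**Scope.** Theorems 1 and 3 are in the plain model, as are Theorems 1.1 and 1.2 of [CRS]. The coalition's freedom to build any block is used once, to show that $k$ is enough. I do not reprove the variant in [CRS, Appendix B], where the inclusion rule is enforced.

## References

[CRS] H. Chung, T. Roughgarden and E. Shi. Collusion-resilience in transaction fee mechanism design. EC 2024; arXiv:2402.09321. Numbering refers to the arXiv version containing Appendix B.

[CS] H. Chung and E. Shi. Foundations of transaction fee mechanism design. SODA 2023; arXiv:2111.03151.

[GTW] A. Ganesh, C. Thomas and S. M. Weinberg. Characterizing off-chain influence proof transaction fee mechanisms. ITCS 2026; arXiv:2512.02354.

[GY] Y. Gafni and A. Yaish. Barriers to collusion-resistant transaction fee mechanisms. EC 2024; arXiv:2402.08564.

[R] T. Roughgarden. Transaction fee mechanism design. EC 2021; arXiv:2106.01340.
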